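\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\F}{\mathbb{F}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{\sc an asymptotic formula in the sum-product problem for large subsets of prime fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $F(p,N)$ be the least value of $\max\{|A+A|,|AA|\}$ over the
$N$-element subsets $A$ of the prime field $\F_p$. Garaev showed that
$F(p,N)$ has order $(pN)^{1/2}$ when $N>p^{2/3}$. We find an asymptotic
formula for $F(p,N)$, valid along all primes and uniformly for
$N\ge p^{0.665}$. In particular, if $p^{0.665}\le |A|\le p/2$, then
$$
\max\{|A+A|,|AA|\}\ge(\sqrt2-o(1))\,p^{1/2}|A|^{1/2}.
$$
The constant $\sqrt2$ is best possible. This proves a conjecture of Shao.
\end{abstract}

\section{Introduction}

For a prime $p$ and a set $A\subset\F_p$, write
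$$
A+A=\{a+b:\ a,b\in A\},\qquad AA=\{ab:\ a,b\in A\}.
$$
The sum-product problem in $\F_p$ asks for the size of
$$
F(p,N)=\min_{|A|=N}\max\{|A+A|,|AA|\}.
$$
The first nontrivial lower bound is due to Bourgain, Katz and
Tao~\cite{BKT}. For small $N$ the order of $F(p,N)$ is unknown. Mohammadi
and Stevens~\cite{MS} proved that $F(p,N)\ge N^{5/4-o(1)}$ for
$N\ll p^{1/2}$, and Lewko~\cite{Lew} obtained the exponent $52/41$ for
$N\le p^{41/71}$ and $49/38$ for $N\le p^{1/3}$.

For large sets, Garaev~\cite{Gar} proved that
\begin{equation}\label{eq:gar}
|A+A||AA|\gg\min\{p|A|,\ |A|^4/p\}.
\end{equation}
A construction of Chang~\cite{Ch}, which intersects an interval with a
geometric progression, gives $F(p,N)\ll(pN)^{1/2}$. Hence
$F(p,N)\asymp(pN)^{1/2}$ for $N>p^{2/3}$. Recently Shao~\cite{Sh} computed
$\liminf_p F(p,\lceil\alpha p\rceil)/p$ for each fixed $\alpha\in(0,1]$. He
conjectured that, for some small $c>0$,
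\begin{equation}\label{eq:shao}
F(p,N)\ge(1+o(1))(2pN)^{1/2}\qquad\text{if}\quad p^{1-c}\le N=o(p).
\end{equation}

We determine $F(p,N)$ asymptotically in the whole range $N>p^{2/3}$, and
slightly below it. The answer depends on the divisors of $p-1$. Put
$$
\Phi(p,N)=\min\Bigl\{p,\ \min_{d\mid p-1,\ k\ge1}
\max\Bigl\{\frac{2pN}{kd},\ (2k-1)d\Bigr\}\Bigr\},
$$
where $d$ and $k$ are positive integers.

\begin{theorem}\label{thm:asym}
As $p\to\infty$, uniformly for $p^{0.665}\le N\le p$,
$$
F(p,N)=(1+o(1))\,\Phi(p,N).
$$
\end{theorem}

The two terms under the maximum have product $(4-2/k)pN$. Using this, and
the choice $d=1$, $k=\lceil(pN)^{1/2}\rceil$, we see that
\begin{equation}\label{eq:Phi}
\min\{p,(2pN)^{1/2}\}\le\Phi(p,N)\le2(pN)^{1/2}+1.
\end{equation}
Thus~\eqref{eq:shao} holds with $c=0.335$. For $N=o(p)$ in the range of
the theorem, the ratio $F(p,N)/(pN)^{1/2}$ tends to $\sqrt2$ if $p-1$ has a
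divisor asymptotic to $(2pN)^{1/2}$. It tends to $2$ if all divisors of
$p-1$ up to $3(pN)^{1/2}$ are $o((pN)^{1/2})$.

When $|A|^3/p^2\to\infty$, the argument of~\cite{Gar} gives~\eqref{eq:gar}
with the constant $1-o(1)$. The next statement supplies the optimal
constant, with no assumption on the relative sizes of $A+A$ and $AA$.

\begin{theorem}\label{thm:prod}
For each $\eps>0$ there is $c_1(\eps)$ such that, if $A\subset\F_p$ and
$|A|^3\ge c_1(\eps)p^2\log p$, then
$$
|A+A|\ge(1-\eps)\min\Bigl\{p,\ \frac{2p|A|}{|AA|}\Bigr\}.
$$
\end{theorem}

The construction in Section~2, with $k=1$, shows that the factor $2$ cannot
be increased.

Both results follow from a more general one. For any $B,C\subset\F_p^*$,
some set $A=B\cap tC$ has at least $|B||C|/p$ elements, and it satisfies
$|A+A|\le|B+B|$ and $|AA|\le|CC|$. We prove that, asymptotically, no large
set does better than these intersections. Recall that a coset progression
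of rank $r$ in an abelian group is the sum of a finite subgroup and $r$
arithmetic progressions.

\begin{theorem}\label{thm:main}
Let $D\ge1$ and $0<\eps<1$. There is $\eta=\eta(D,\eps)>0$ with the
following property. Suppose that a nonempty set $A\subset\F_p^*$ satisfies
$|A+A||AA|\le Dp|A|$ and
\begin{equation}\label{eq:hyp}
\Bigl(1+\frac{p^2\log p}{|A|^3}\Bigr)^{26}\,
\frac{p\max\{|A+A|,|AA|\}\log p}{|A|^3}\le\eta.
\end{equation}
Then there are sets $B\subset\F_p$ and $C\subset\F_p^*$ with
$|B||C|\ge(1-\eps)p|A|$ and
$$
|B+B|\le(1+\eps)|A+A|,\qquad |CC|\le(1+\eps)|AA|.
$$
Moreover, all but at most $\eps|A|$ elements of $A$ lie in the intersection
of a coset progression in $\F_p$ of size $O_D(|A+A|)$ and a coset
progression in $\F_p^*$ of size $O_D(|AA|)$, both of rank $O_D(1)$.
\end{theorem}

The last assertion is an inverse theorem for~\eqref{eq:gar}: in this range,
a set with $|A+A||AA|\ll p|A|$ comes, apart from a few elements, from a
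bounded rank version of Chang's construction.

The overall plan is that of Shao~\cite{Sh}, and is related to the wrappers
of Semchankau~\cite{Sem}. One replaces $A$ by an additively structured set
and by a multiplicatively structured set, and uses the independence of the
two. In~\cite{Sh} these sets come from a regularity lemma, which requires
$A$ to be dense. Our sets may have density $p^{-1/3}$, and the main work is
the restriction estimate~\eqref{eq:restr}, which takes the place of
regularity. It rests on the Szemer\'edi--Trotter theorem in $\F_p^2$, proved
by Lewko~\cite{Lew} and independently by Miao and Xie~\cite{MX}.

We remark that the exponent $0.665$ is an artifact of the method. One may
expect Theorem~\ref{thm:asym} to hold for $N\ge p^{1/2+\eps}$, but we do not
prove this.

\section{Proof of Theorem~\ref{thm:asym}}

In this section and the next we assume Theorem~\ref{thm:main}.

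We first show that $F(p,N)\le\Phi(p,N)+1$. We may suppose that
$\Phi(p,N)<p$. Let $d,k$ attain the minimum, so that $kd\le p-1$ and
$m=\lceil pN/(kd)\rceil\le p-1$. Let $\gamma$ be a primitive root and
$H\subset\F_p^*$ the subgroup of order $d$. Put
$$
B=\{1,\dots,m\},\qquad C=H\cup\gamma H\cup\dots\cup\gamma^{k-1}H.
$$
The mean of $|B\cap tC|$ over $t\in\F_p^*$ is $mkd/(p-1)>N$. Hence some
$B\cap tC$ contains an $N$-element set $A$, and
$$
|A+A|\le2m-1\le\frac{2pN}{kd}+1,\qquad |AA|\le(2k-1)d.
$$

For the lower bound, fix a small $\eps>0$, let $p$ be large, and let $A$
attain $F(p,N)$. By the upper bound and~\eqref{eq:Phi}, the sets $A+A$ and
$AA$ have at most $2(pN)^{1/2}+2$ elements. For the set $A\setminus\{0\}$,
the left side of~\eqref{eq:hyp} is therefore
$$
\ll(p^{0.005}\log p)^{26}\,p^{3/2}N^{-5/2}\log p\le p^{-0.0325}(\log p)^{27}.
$$
So Theorem~\ref{thm:main} applies to $A\setminus\{0\}$ with $D=5$, and gives
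sets $B,C$ with $|B||C|\ge(1-2\eps)pN$.

Let $H$ now be the stabilizer of $CC$ in $\F_p^*$, and write $|H|=d$ and
$|CH|=kd$. The theorems of Cauchy--Davenport and Kneser
\cite[Chapter~5]{TV} give
$$
|B+B|\ge\min\{p,2|B|-1\},\qquad |CC|\ge2|CH|-|H|=(2k-1)d.
$$
Since $|B|\ge(1-2\eps)pN/(kd)$, we obtain
$$
(1+\eps)F(p,N)+1\ge(1-2\eps)\Phi(p,N).
$$
As $\eps$ is arbitrary, Theorem~\ref{thm:asym} is proved.

\section{Proof of Theorem~\ref{thm:prod}}

We may suppose that $\eps<1$ and $|A+A||AA|\le2p|A|$. If $c_1(\eps)$ is
large, then so is $|A|$, and Theorem~\ref{thm:main} applies to
$A\setminus\{0\}$ with $D=4$ and with $\eps/10$ in place of $\eps$. From
$|C|\le|CC|\le(1+\eps/10)|AA|$ we get $|B|\ge(1-\eps/2)p|A|/|AA|$. By the
Cauchy--Davenport theorem,
$$
(1+\eps/10)|A+A|+1\ge\min\{p,2|B|\}.
$$
Since $|A+A|\ge|A|$ is large, this gives the required inequality.

\section{Proof of Theorem~\ref{thm:main}}

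\subsection{Notation and lemmas}

The argument treats the two operations symmetrically. Let $G$ be either of
the groups $(\F_p,+)$ and $(\F_p^*,\cdot)$, and let $G'$ be the other one.
We write the operation of $G$ additively. A dash marks the corresponding
object formed in $G'$. When needed, functions on $\F_p^*$ are extended by
zero to $\F_p$, and functions on $\F_p$ are restricted to $\F_p^*$.

For a function $u$ on $G$ and a character $\xi$ of $G$, put
$$
\widehat u(\xi)=\sum_{x\in G}u(x)\overline{\xi(x)},\qquad
\|u\|_G=\frac1{|G|}\sum_\xi|\widehat u(\xi)|.
$$
The norms $\|u\|_q$ are taken with respect to counting measure. For real
$u,v$ let $(u\circ v)(x)=\sum_{y\in G}u(x+y)v(y)$. Its Fourier transform is
$\widehat u\,\overline{\widehat v}$, and we have
$$
\|u\|_\infty\le\|u\|_G,\qquad\|uv\|_G\le\|u\|_G\|v\|_G,\qquad
\|u\circ v\|_G\le\|u\|_2\|v\|_2.
$$
For nonempty $X,Y\subset G$ let $f_{X,Y}=|Y|^{-1}1_X\circ1_Y$. Thus
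$f_{X,Y}(x)$ is the proportion of $y\in Y$ with $x+y\in X$, and
\begin{equation}\label{eq:fXY}
0\le f_{X,Y}\le1,\qquad\sum_Gf_{X,Y}=|X|,\qquad
\|f_{X,Y}\|_G\le(|X|/|Y|)^{1/2}.
\end{equation}

The first lemma is standard; compare~\cite{Sem,Sh}.

\begin{lemma}\label{lem:gauss}
For complex functions $u$ on $G$ and $v$ on $G'$,
$$
\Bigl|\sum_{x\in\F_p^*}u(x)v(x)-\frac1p\sum_Gu\sum_{G'}v\Bigr|
\le p^{1/2}\|u\|_G\|v\|_{G'}.
$$
\end{lemma}

\begin{proof}
By Fourier expansion we may assume that $u$ and $v$ are characters. If both
are trivial, the left side vanishes. Otherwise it is the modulus of a Gauss
sum, which is $0$, $1$ or $p^{1/2}$.
\end{proof}

By \cite[Theorem~1]{Lew}, the number of incidences between $m_1$ points and
$m_2$ lines in $\F_p^2$ is at most
\begin{equation}\label{eq:ST}
3(m_1m_2)^{2/3}+m_1+m_2+m_1m_2/p.
\end{equation}
We apply this bound to a configuration of the type used by Elekes~\cite{El}.

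\begin{lemma}\label{lem:tail}
Let $n,k,l$ be positive integers with $l\le k$ and $nl\ge p$. Let
$\nu:G\to[0,1]$ satisfy $\sum_G\nu\le n$. Suppose that $\nu$ is bounded
above by a convex combination of functions $f'_{X,Y}$ with $X,Y\subset G'$,
$|X|=k$ and $|Y|=l$. Then $r=\nu\circ\nu$ satisfies
$$
\sum_{x:\ r(x)\ge4nk/p}r(x)^3\ll\frac{n^2k^2}{l}\log p+n^3.
$$
\end{lemma}

\begin{proof}
Let $t\ge4nk/p$ and $T=\{z\in G:\ r(z)\ge t\}$. The function $\nu$ is a
convex combination of indicators of sets with at most $n$ elements. Hence
there are $X,Y$ as in the statement and $V\subset G$ with $|V|\le n$ such
that
$$
t|T|\le\sum_{z\in T}\sum_{v\in G}\nu(z+v)\nu(v)
\le\sum_{z\in T}\sum_{v\in V}f'_{X,Y}(z+v).
$$
In terms of the field operations, $l$ times the last sum counts the
quadruples $(z,v,x,y)\in T\times V\times X\times Y$ with $x=y(z+v)$ if
$G=\F_p$, and with $x=vz+y$ if $G=\F_p^*$. In both cases these are
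incidences between the points $(z,x)\in T\times X$ and at most $nl$ distinct
lines. By~\eqref{eq:ST},
$$
lt|T|\le3(|T|knl)^{2/3}+nl+|T|k+|T|knl/p.
$$
The last two terms add up to at most $2|T|knl/p\le lt|T|/2$. Therefore
$$
|T|\ll\frac{n^2k^2}{lt^3}+\frac nt.
$$
Since $4nk/p\ge1$ and $r\le\min\{n,p\}$, a dyadic summation over $t$ finishes
the proof.
\end{proof}

The next inequality is a form of an argument of Schoen and
Shkredov~\cite{SS} and Li~\cite{Li}.

\begin{lemma}\label{lem:li}
Let $U,S\subset G$ be nonempty, with $U+U\subset S$. Put $r=1_U\circ1_U$ and
$E=\|r\|_3^3$. Then
$$
\sum_{a,b\in U}(1_S\circ1_S)(a-b)\ge\frac{|U|^{14}}{|S|^3E^2}.
$$
\end{lemma}

\begin{proof}
For $d\in U-U$ let $U_d=U\cap(U-d)$ and
$E_d=\sum_xr(x)(1_{U_d}\circ1_{U_d})(x)$. Then $|U_d|=r(d)$. Also
$\sum_dE_d=E$, because $\sum_d(1_{U_d}\circ1_{U_d})(x)=r(x)^2$. Since
$U+U_d\subset S\cap(S-d)$, the Cauchy--Schwarz inequality gives
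$$
(1_S\circ1_S)(d)\ge|U+U_d|\ge|U|^2r(d)^2/E_d.
$$
By the Cauchy--Schwarz and H\"older inequalities, the sum in the lemma is
thus at least
$$
|U|^2\sum_d\frac{r(d)^3}{E_d}
\ge\frac{|U|^2}{E}\Bigl(\sum_dr(d)^{3/2}\Bigr)^2
\ge\frac{|U|^2}{E^2}\Bigl(\sum_dr(d)^2\Bigr)^3.
$$
Finally, $\sum_dr(d)^2\ge|U|^4/|S|$.
\end{proof}

\begin{lemma}\label{lem:cut}
Let $R\ge1$ and $0<\beta<1/4$. If $u$ is real and $\|u\|_G\le R$, then there
is a function $w$ on $G$ with $\|w\|_G\ll_{R,\beta}1$ and
$$
1_{\{u\ge1-\beta\}}\le w\le1_{\{u\ge1-2\beta\}}+\beta\min\{1,u^2\}.
$$
\end{lemma}

\begin{proof}
Take a continuous $h:\mathbb R\to[0,1]$ with $h(t)=0$ for $t\le1-2\beta$ and
$h(t)=1$ for $t\ge1-\beta$. By the Weierstrass theorem there is a polynomial
$q$ with $0\le q(t)-h(t)/t^2\le\beta/R^2$ on $[-R,R]$, where the quotient is
read as $0$ at $t=0$. Put $w=u^2q(u)$.
\end{proof}

Now let $A$ be as in Theorem~\ref{thm:main}. Let $S$ be the sumset of $A$ in
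$G$, so that $S$ and $S'$ are the sum set and the product set in some order.
Put
$$
N=|A|,\quad\mu=\frac{1_A}N,\quad L=1+\frac{p^2\log p}{N^3},\quad
\Lambda=\frac{p\max\{|S|,|S'|\}\log p}{N^3}.
$$
The hypotheses are $|S||S'|\le DpN$ and $L^{26}\Lambda\le\eta$.

We fix $\delta>0$ sufficiently small in terms of $D$ and $\eps$, and then
take $\eta$ sufficiently small in terms of $D$ and $\delta$. From now on,
implied constants may depend on $D$, but they depend on $\delta$ only when
this is indicated. The notation $o(\cdot)$ refers to $\eta\to0$ with
$D,\delta$ fixed. Since $\Lambda\ge p\log p/N^2$, we have $p^{1/2}=o(N)$. In
particular, $p$ is large.

\subsection{A majorant for $A$}

We have $1_A\le f'_{S',A}$. Apply Lemma~\ref{lem:tail} to $1_A$, with $n=l=N$
and $k=|S'|$. The values of $1_A\circ1_A$ below $4N|S'|/p$ contribute at most
$(4N|S'|/p)^2N^2$ to its third moment. Hence
\begin{equation}\label{eq:E3}
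\|1_A\circ1_A\|_3^3\ll\frac{N^4|S'|^2}{p^2}+N|S'|^2\log p
=\frac{LN^4|S'|^2}{p^2}\ll\frac{LN^6}{|S|^2}.
\end{equation}
Define
$$
g(x)=\frac1N\sum_{b\in A}f_{S,S-b}(x)
=\frac1{N|S|}\sum_{b\in A}(1_S\circ1_S)(x-b).
$$
By~\eqref{eq:fXY}, we have $0\le g\le1$, $\sum_Gg=|S|$ and $\|g\|_G\le1$.

For $c>0$ let $U=\{a\in A:\ g(a)<c\}$. Lemma~\ref{lem:li} and~\eqref{eq:E3}
give
$$
\frac{|U|^{14}|S|}{L^2N^{12}}\ll N|S|\sum_{a\in U}g(a)\le cN^2|S|.
$$
Thus $|U|\le\delta N$ if we take $c=c_0L^{-2}$ with a suitable
$c_0=c_0(D,\delta)>0$. The same holds for the function $g'$ formed in $G'$.
Consider $\nu=gg'$ as a function on $G$. Then $0\le\nu\le1$, and
\begin{equation}\label{eq:A1}
\nu\ge c^2\ \text{ on a set }A_1\subset A\text{ with }|A_1|\ge(1-2\delta)N.
\end{equation}
By Lemma~\ref{lem:gauss}, $\sum_G\nu\le|S||S'|/p+p^{1/2}\le2DN$.

Put $\kappa=|S'|/p$, $\nu_0=\nu-\kappa g$ and $\rho=\nu_0\circ\nu_0$.
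Lemma~\ref{lem:gauss}, applied to $g\overline\xi$ and $g'$, shows that
$|\widehat{\nu_0}(\xi)|\le p^{1/2}$ for every $\xi$. Also $|\nu_0|\le1$, so
$\|\nu_0\|_2^2\le\sum_G\nu+\kappa|S|\ll N$. By Parseval's identity,
$$
\|\rho\|_2^2\le p\|\nu_0\|_2^2\ll pN.
$$
On expanding $\rho$ and using $g\le1$, we also find that
$\rho=\nu\circ\nu+O(\kappa N)$ pointwise.

Let $n=\lceil2DN\rceil$. At the points where $\nu\circ\nu<4n\kappa$ we have
$|\rho|\ll\kappa N$, so these points contribute
$O(\kappa N\cdot pN)=O(N^2|S'|)$ to $\|\rho\|_3^3$. At the other points
$|\rho|\ll\nu\circ\nu$. There we use Lemma~\ref{lem:tail} with $k=l=|S'|$,
which is allowed since $\nu\le g'$. Altogether,
\begin{equation}\label{eq:rho}
\|\rho\|_3^3\ll N^2|S'|\log p\ll\frac{\Lambda N^6}{|S|^2}.
\end{equation}

\subsection{A restriction estimate}

We claim that every real function $\psi$ on $G$ satisfies
\begin{equation}\label{eq:restr}
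\sum_{a\in A_1}(\psi\circ\mu)(a)^2\ll_\delta
\frac{L^4N}{|S|}\Bigl(\|\psi\circ\mu\|_2^2
+L^{1/3}\Lambda^{1/6}\|\psi\|_2^2\Bigr).
\end{equation}
We remove the sparse weight $\nu$ by the Cauchy--Schwarz inequality, in the
spirit of the densification argument of Conlon, Fox and Zhao~\cite{CFZ}.
By~\eqref{eq:A1}, $c^2$ times the left side of~\eqref{eq:restr} is at most
$$
\sum_x\nu(x)(\psi\circ\mu)(x)^2
\le\kappa\|\psi\circ\mu\|_2^2+\sum_{s,t\in G}\psi(s)\psi(t)Q(s,t),
$$
where $Q(s,t)=\sum_x\nu_0(x)\mu(s-x)\mu(t-x)$. By H\"older's inequality,
\eqref{eq:E3} and~\eqref{eq:rho},
$$
\sum_{s,t}Q(s,t)^2=\sum_z\rho(z)(\mu\circ\mu)(z)^2
\le\|\rho\|_3\|\mu\circ\mu\|_3^2\ll\frac{L^{2/3}\Lambda^{1/3}N^2}{|S|^2}.
$$
Hence
$$
\sum_{s,t}\psi(s)\psi(t)Q(s,t)\ll
L^{1/3}\Lambda^{1/6}N|S|^{-1}\|\psi\|_2^2.
$$
Since $\kappa\le DN/|S|$ and $c^{-2}\ll_\delta L^4$, the claim follows.

\subsection{Removing the small Fourier coefficients}

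Put $\theta=(p|S'|/N^3)^{1/2}\le\Lambda^{1/2}$. Lemma~\ref{lem:gauss} and the
inequality $1_A\le f'_{S',A}$ show that, for every $w\ge0$ on $G$,
\begin{equation}\label{eq:upper}
\frac1N\sum_{a\in A}w(a)\le\frac D{|S|}\sum_Gw+\theta\|w\|_G.
\end{equation}
This is essentially the estimate behind~\eqref{eq:gar}. We use it in a large
values argument of the kind familiar from restriction theory
(see~\cite{Gr}).

Let $\Xi=\{\xi:\ |\widehat\mu(\xi)|^2\ge2\theta\}$, and define $\mu_1$ by
$\widehat{\mu_1}=\widehat\mu\,1_\Xi$. The set $\Xi$ is closed under
conjugation, so $\mu_1$ is real. Put
$$
\lambda=\|\mu_1\|_2^2=\frac1{|G|}\sum_{\xi\in\Xi}|\widehat\mu(\xi)|^2
=\frac1N\sum_{a\in A}\mu_1(a).
$$
Then $\|\mu_1\|_G\le\lambda(2\theta)^{-1/2}$. By the Cauchy--Schwarz
inequality and~\eqref{eq:upper},
$$
\lambda^2\le\frac1N\sum_{a\in A}\mu_1(a)^2
\le\frac{D\lambda}{|S|}+\frac{\lambda^2}2.
$$
Therefore $\lambda\le2D/|S|$.

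Let $f=f_{S,A}=1_S\circ\mu$, and write $f=u+\varphi$ with $u=1_S\circ\mu_1$.
The bound on $\lambda$ and Parseval's identity give
\begin{equation}\label{eq:split}
\|u\|_G\le(2D)^{1/2},\qquad\|u\|_2^2\le|S|,\qquad
\|\varphi\|_2^2\le2\theta|S|.
\end{equation}
Moreover, $\varphi=\psi\circ\mu$, where $\psi$ is the real function with
$\widehat\psi=\widehat{1_S}\,(1-1_\Xi)$. As $\|\psi\|_2^2\le|S|$,
the estimate~\eqref{eq:restr} yields
$$
\sum_{a\in A_1}\varphi(a)^2\ll_\delta
L^4(\theta+L^{1/3}\Lambda^{1/6})N\ll(L^{26}\Lambda)^{1/6}N=o(N).
$$
Since $f=1$ on $A$, we conclude that
\begin{equation}\label{eq:uA}
u(a)\ge1-\delta^2\quad\text{for all but at most }3\delta N
\text{ elements }a\in A.
\end{equation}

\subsection{The structured sets}

Let
$$
X=\{x\in G:\ f(x)\ge1-3\delta^2\},\qquad
Z=\{x\in G:\ |\varphi(x)|>\delta^2\}.
$$
Then $\{u\ge1-2\delta^2\}\subset X\cup Z$, and $|Z|=o(|S|)$
by~\eqref{eq:split}. Let $w_1$ be given by Lemma~\ref{lem:cut}, applied to
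$u$ with $\beta=\delta^2$. We have $\sum_Gw_1\le|X|+2\delta^2|S|$.
By~\eqref{eq:uA} and~\eqref{eq:upper},
$$
1-3\delta\le D|X|/|S|+2D\delta^2+o(1),
$$
and so $|X|\ge|S|/(2D)$.

It follows from~\eqref{eq:fXY} that the function $v=f_{S,X}$ satisfies
$\|v\|_G\le(2D)^{1/2}$ and $\|v\|_2^2\le|S|$. Also $v\le1$, and
$$
\frac1N\sum_{a\in A}v(a)=\frac1{|X|}\sum_{x\in X}f(x)\ge1-3\delta^2.
$$
Hence $v(a)\ge1-\delta$ for all but at most $3\delta N$ elements $a\in A$.
Let $w_2$ be given by Lemma~\ref{lem:cut}, applied to $v$ with
$\beta=\delta$. Put
$$
Y=\{y\in G:\ v(y)\ge1-2\delta\},\qquad W=X\cap Y,\qquad w=w_1w_2.
$$
Then $w\ge0$, $\|w\|_G\ll_\delta1$, and $w\ge1$ on all but at most
$6\delta N$ elements of $A$. Since $w_2\le2$, we have
$w\le1_{W\cup Z}+\delta v^2+2\delta^2u^2$, whence
$$
\sum_Gw\le|W|+3\delta|S|.
$$
Both $f$ and $v$ have sum $|S|$, so $|X|,|Y|\le2|S|$. By the definition of
$Y$,
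\begin{equation}\label{eq:bad}
|\{(x,y)\in W\times W:\ x+y\notin S\}|\le2\delta|X||Y|\le8\delta|S|^2.
\end{equation}

Carry out the same construction in $G'$, obtaining $W'$ and $w'$. By
Lemma~\ref{lem:gauss},
$$
(1-12\delta)N\le\sum_{x\in\F_p^*}w(x)w'(x)
\le\frac{(|W|+3\delta|S|)(|W'|+3\delta|S'|)}p+O_\delta(p^{1/2}).
$$
Consequently,
\begin{equation}\label{eq:WW}
|W||W'|\ge(1-O(\delta))pN.
\end{equation}
In particular, $|W|\ge pN/(4|S'|)\ge|S|/(4D)$.

We now use Shao's almost-all version of the Balog--Szemer\'edi--Gowers
theorem~\cite{Sh2}. It states that for $K\ge1$ and $\eps_0>0$ there is
$\delta_0>0$ such that the following holds in any abelian group. Suppose
that $W$ is a finite set, that $\Gamma\subset W\times W$ has at least
$(1-\delta_0)|W|^2$ elements, and that
$W+_\Gamma W=\{x+y:\ (x,y)\in\Gamma\}$ has at most $K|W|$ elements. Then
some $W_0\subset W$ satisfies
$$
|W_0|\ge(1-\eps_0)|W|,\qquad|W_0+W_0|\le|W+_\Gamma W|+\eps_0|W|.
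$$
Take $K=4D$, $\eps_0=\eps/4$ and
$\Gamma=\{(x,y)\in W\times W:\ x+y\in S\}$. By~\eqref{eq:bad} we have
$|\Gamma|\ge(1-128D^2\delta)|W|^2$, so the theorem applies when $\delta$ is
small. It gives $|W_0+W_0|\le(1+\eps)|S|$. Do the same in $G'$.
By~\eqref{eq:WW}, $|W_0||W_0'|\ge(1-\eps)pN$. The sets $W_0$ and $W_0'$, in
the appropriate order, are the required $B$ and $C$.

It remains to prove the last assertion. The set $Y$ contains all but at most
$3\delta N$ elements of $A$, and $|S|/(4D)\le|Y|\le2|S|$. For
$y_1,y_2\in Y$, at least $(1-4\delta)|X|\ge|X|/2$ elements $x\in X$ satisfy
$x+y_1\in S$ and $x+y_2\in S$. Each of them gives a different representation
of $y_1-y_2$ as a difference of two elements of $S$. Hence
$$
|Y-Y|\le2|S|^2/|X|\le4D|S|\le16D^2|Y|.
$$
By the Pl\"unnecke--Ruzsa inequality \cite[Chapter~6]{TV},
$|Y+Y|\ll|Y|$. Green and Ruzsa~\cite{GR} proved that a finite subset $Y$ of
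an abelian group with $|Y+Y|\le K|Y|$ lies in a coset progression of rank
$O_K(1)$ and size $O_K(|Y|)$. Applying this to $Y$ and to $Y'$, with
$6\delta\le\eps$, completes the proof of Theorem~\ref{thm:main}.

\begin{thebibliography}{99}

\bibitem{BKT} J. Bourgain, N. Katz and T. Tao, \emph{A sum-product estimate
in finite fields, and applications}, Geom. Funct. Anal. \textbf{14} (2004),
27--57.

\bibitem{Ch} M.-C. Chang, \emph{Some problems in combinatorial number
theory}, Integers \textbf{8} (2008), no.~2, A1.

\bibitem{CFZ} D. Conlon, J. Fox and Y. Zhao, \emph{A relative Szemer\'edi
theorem}, Geom. Funct. Anal. \textbf{25} (2015), 733--762.

\bibitem{El} G. Elekes, \emph{On the number of sums and products}, Acta
Arith. \textbf{81} (1997), 365--367.

\bibitem{Gar} M. Z. Garaev, \emph{The sum-product estimate for large subsets
of prime fields}, Proc. Amer. Math. Soc. \textbf{136} (2008), 2735--2739.

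\bibitem{Gr} B. Green, \emph{Roth's theorem in the primes}, Ann. of Math.
\textbf{161} (2005), 1609--1636.

\bibitem{GR} B. Green and I. Z. Ruzsa, \emph{Freiman's theorem in an
arbitrary abelian group}, J. London Math. Soc. \textbf{75} (2007), 163--175.

\bibitem{Lew} M. Lewko, \emph{A Szemer\'edi--Trotter theorem in arbitrary
fields}, arXiv:2609.27023.

\bibitem{Li} L. Li, \emph{On a theorem of Schoen and Shkredov on sumsets of
convex sets}, arXiv:1108.4382.

\bibitem{MX} C. Miao and R. Xie, \emph{The Szemer\'edi--Trotter estimate in
finite field with its applications}, arXiv:2609.35190.

\bibitem{MS} A. Mohammadi and S. Stevens, \emph{Attaining the exponent $5/4$
for the sum-product problem in finite fields}, Int. Math. Res. Not. (2023),
no.~4, 3516--3532.

\bibitem{SS} T. Schoen and I. D. Shkredov, \emph{On sumsets of convex sets},
Combin. Probab. Comput. \textbf{20} (2011), 793--798.

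\bibitem{Sem} A. Semchankau, \emph{A new bound for $A(A+A)$ for large sets},
arXiv:2011.11468.

\bibitem{Sh2} X. Shao, \emph{On an almost all version of the
Balog--Szemer\'edi--Gowers theorem}, Discrete Anal. (2019), Paper No.~12.

\bibitem{Sh} X. Shao, \emph{The sum-product phenomenon for dense subsets of
finite fields}, arXiv:2604.17117.

\bibitem{TV} T. Tao and V. Vu, \emph{Additive combinatorics}, Cambridge
University Press, 2006.

\end{thebibliography}

\end{document}
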